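\documentclass[12pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\cf}[1]{\mathbf{1}_{\{#1\}}}
\DeclareMathOperator{\sgn}{sgn}

\title[Two Poisson clocks and the telegraph process]{A short proof of the Wasserstein estimate between Brownian motion and the Goldstein--Kac telegraph process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this note, we give a short and elementary proof of the non-asymptotic estimate of Barrera and Lukkarinen for the Wasserstein distance, with time-averaged quadratic cost, between the telegraph process and Brownian motion. The argument yields explicit constants and removes the logarithmic factor from the estimate. It uses the Poisson sampling coupling of Nguyen and Peralta. Under this coupling both processes follow one random walk, each with its own Poisson clock, and the error can be computed by orthogonality.
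\end{abstract}

\maketitle

\tableofcontents

\section{\textbf{Introduction}}\label{sec:intro}

Consider a particle which travels on the real line at speed $|v_0|$ and turns around whenever a Poisson clock of intensity $\lambda$ rings. Its position is the telegraph process of Goldstein \cite{Goldstein} and Kac \cite{Kac}, so named because its law solves the telegraph equation
\[
\partial_t^2 f+2\lambda\,\partial_t f=v_0^2\,\partial_x^2 f\,.
\]
Over a time interval containing many turns, the trajectory resembles a Brownian path.

Barrera and Lukkarinen \cite[Theorem~2.1]{BL} made this resemblance quantitative. They bounded the Wasserstein distance between the two path laws, for the time-averaged quadratic cost and for all values of the parameters. Their proof passes through two intermediate processes and three couplings: a coin-flip coupling, a synchronous coupling, and the coupling of Koml\'os, Major and Tusn\'ady \cite{KMT}. It also requires moment estimates for waiting times constrained to a simplex.

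The purpose of this note is to prove their theorem, in a slightly stronger form, with one explicit coupling and one second moment computation. The coupling is due to Nguyen and Peralta \cite{NP1}: observe a Brownian motion at independent Poisson times, and let a particle visit the observed positions in order, at unit speed. The particle then performs a telegraph motion.

Our contribution is the error estimate. The particle and the Brownian motion follow the same centred random walk, and each of them counts its steps with a Poisson process. At a given time $t$, we let both of them finish the step in progress. Their difference is then a sum of orthogonal terms, one for each step by which the two counts disagree. Two Poisson variables with the same mean of order $t$ differ on average by $\mathcal{O}(\sqrt{t})$, whatever their joint law. This gives an error of order $t^{1/4}$. No embedding theorem, strong approximation theorem, maximal inequality or tail bound is needed.

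Section~\ref{sec:setting} fixes the notation, discusses earlier work and states the main result, Theorem~\ref{th:main}. Section~\ref{sec:outline} defines the coupling and reduces the theorem to Proposition~\ref{prop:coupling} and Proposition~\ref{prop:clocks}, which are proved in Section~\ref{sec:coupling} and Section~\ref{sec:clocks}, respectively. Appendix~\ref{ap:tools} states the three textbook facts about Poisson processes that we use.

\section{\textbf{The setting and the main result}}\label{sec:setting}

We recall the model in Subsection~\ref{sub:model}, review the literature in Subsection~\ref{sub:related}, define the distance in Subsection~\ref{sub:metric}, and state the result in Subsection~\ref{sub:main}.

\subsection{\textbf{The free velocity flip model}}\label{sub:model}

Let $\lambda>0$ and $v_0\in\R\setminus\{0\}$, and let $(N(t):t\geq0)$ be a Poisson process of intensity $\lambda$. As in \cite{BL}, we call
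\begin{equation}\label{eq:X}
X(t):=v_0\int_0^t\rmd s\,(-1)^{N(s)}\,,\qquad t\geq0\,,
\end{equation}
the \emph{free velocity flip model}. Its initial velocity is deterministic. Giving the initial velocity an independent fair sign produces the Goldstein--Kac telegraph process.

For a time scale $T>0$ and a length scale $L>0$, we set
\begin{equation}\label{eq:scales}
T_*:=\lambda T\,,\qquad L_*:=|v_0|^{-1}\lambda L\,,\qquad \sigma^2:=L^{-2}\frac{v_0^2}{\lambda}\,.
\end{equation}
We compare $L^{-1}X$ with a Brownian motion $B$ of diffusivity $\sigma^2$, so that $B(0)=0$ and $\E[B(t)^2]=\sigma^2t$.

\medskip
\noindent\textbf{Notation.}
The restrictions of $X$ and $B$ to $[0,T]$ are denoted by $\mathbb{X}_{[0,T]}$ and $\mathbb{B}_{[0,T]}$. For a real random variable $U$ we write $\|U\|_2:=(\E[U^2])^{1/2}$.

\subsection{\textbf{Related works}}\label{sub:related}

To compare rates, take $L=T=1$ and $v_0^2=\lambda\to\infty$. Then $X$ converges weakly to a standard Brownian motion, see \cite[Section~12.1]{EK}, and the bound of \cite{BL} has order $\lambda^{-1/4}\sqrt{\ln\lambda}$. That bound is quoted and applied to path functionals in \cite{BLP}. We are not aware of another proof of it in the literature.

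Pathwise approximations go back to Griego, Heath and Ruiz-Moncayo \cite{GHR}, who used Skorokhod's theorem to embed a random walk with Laplace increments in a Brownian motion. Gorostiza and Griego \cite{GG} showed that the uniform error is $\mathcal{O}(\lambda^{-1/4}(\ln\lambda)^{5/2})$ with high probability; see also \cite{CH} on this question. Approximations of Koml\'os--Major--Tusn\'ady type are available for general cumulative processes \cite{BS}. They have a better order than the bounds discussed here, but they rest on much deeper constructions.

The work closest to ours is that of Nguyen and Peralta. In \cite[Section~2]{NP1} they observed that the embedding times of \cite{GHR} can be taken to be the arrivals of an independent Poisson process. Proposition~\ref{prop:coupling} below is their construction, except that we prescribe the direction of the first step. For this coupling, and for a related one in \cite{NP2}, they obtain a uniform error $\mathcal{O}(\lambda^{-1/4}\ln\lambda)$ with high probability. Their analysis compares the random times with a deterministic grid through high moments and then controls the oscillations of the Brownian path. The resulting rate exceeds that of \cite{BL} by a factor $\sqrt{\ln\lambda}$. We replace this analysis by Proposition~\ref{prop:clocks}, which gives the order $\lambda^{-1/4}$ in root mean square. Its proof adapts two classical devices from renewal theory: stopping at the first arrival after a given time, and the orthogonality argument behind Wald's second identity.

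\subsection{\textbf{The distance between two processes}}\label{sub:metric}

For two real processes $U$ and $V$ with continuous paths on $[0,T]$, the Wasserstein distance with average quadratic cost is
\begin{equation}\label{eq:metric}
\cW_2(U,V):=\inf_\gamma\left(\frac1T\int_0^T\rmd t\;\E_\gamma\big[|U(t)-V(t)|^2\big]\right)^{1/2}\,.
\end{equation}
Here $\gamma$ ranges over the couplings of the two path laws. By Fubini's theorem, this is the distance used in \cite{BL}.

\subsection{\textbf{Main result and consequences}}\label{sub:main}

The second inequality below, with an unspecified absolute constant $C$, is \cite[Theorem~2.1]{BL}.

\begin{theorem}[Brownian approximation with explicit constants]\label{th:main}
For all $L>0$, $T>0$, $\lambda>0$ and $v_0\in\R\setminus\{0\}$, with the notation \eqref{eq:scales}, we have
\begin{equation}\label{eq:main}
\cW_2\left(L^{-1}\mathbb{X}_{[0,T]},\mathbb{B}_{[0,T]}\right)\leq L_*^{-1}\big(T_*^{1/4}+1+\sqrt2\big)\,.
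\end{equation}
In particular, with $C=1+\sqrt2$,
\begin{equation}\label{eq:BL}
\cW_2\left(L^{-1}\mathbb{X}_{[0,T]},\mathbb{B}_{[0,T]}\right)\leq C\sqrt{T_*L_*^{-2}}\,T_*^{-1/4}\big(\sqrt{\ln(T_*+3)}+T_*^{-3/4}\big)+CL_*^{-1}\,.
\end{equation}
\end{theorem}

\begin{remark}[The diffusive regime]
If $T_*\to\infty$ and $T_*/L_*^2$ stays bounded, then the right-hand side of \eqref{eq:main} is $\mathcal{O}(T_*^{-1/4})$, with no logarithmic correction.
\end{remark}

A random initial direction does not change the bound, so we also recover \cite[Corollary~2.7]{BL}.

\begin{corollary}[Random initial direction]\label{cor:tele}
Let $v_0$ be uniformly distributed on $\{-c,c\}$, where $c>0$, and independent of $N$. Then \eqref{eq:main} and \eqref{eq:BL} remain valid, with $|v_0|=c$ in \eqref{eq:scales}.
\end{corollary}

\begin{proof}
Take any coupling of $L^{-1}X$ and $B$ for the initial velocity $c$, and multiply both paths by the same independent fair sign. The first path acquires the required law, the second is still a Brownian motion of diffusivity $\sigma^2$, and the cost is unchanged.
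\end{proof}

\section{\textbf{Outline of the proof of Theorem~\ref{th:main}}}\label{sec:outline}

We build the coupling for $\lambda=v_0=L=1$, estimate its error at a fixed time, and then rescale.

\subsection{\textbf{Definition of the process $Y$}}

Let $W$ be a standard Brownian motion. Let $\tau_1<\tau_2<\cdots$ be the arrival times of a Poisson process of intensity $2$, independent of $W$. Put $\tau_0=t_0=0$ and
\[
\xi_k:=W(\tau_k)-W(\tau_{k-1})\,,\qquad t_k:=|\xi_1|+\cdots+|\xi_k|\,,\qquad k\geq1\,.
\]
Let $Y$ be the continuous path which starts at $0$ and has slope $\varepsilon_k$ on $[t_{k-1},t_k]$, where $\varepsilon_1:=1$ and $\varepsilon_k:=\sgn\xi_k$ for $k\geq2$. Thus, for every $n\geq0$,
\begin{equation}\label{eq:walk}
Y(t_{n+1})=|\xi_1|+\sum_{k=1}^{n}\xi_{k+1}
\qquad\text{and}\qquad
W(\tau_{n+1})=\xi_1+\sum_{k=1}^{n}\xi_{k+1}\,.
\end{equation}

\begin{proposition}[Poisson sampling coupling, cf.\ \cite{NP1}]\label{prop:coupling}
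The following statements hold.
\begin{itemize}
\item[i)] The pairs $(\tau_k-\tau_{k-1},\xi_k)$, $k\geq1$, are i.i.d. Each $\xi_k$ is symmetric and $\E[\xi_k^2]=1/2$.
\item[ii)] The times $(t_k:k\geq1)$ are the arrival times of a Poisson process of intensity $2$. In particular, $Y$ is almost surely defined on all of $[0,\infty)$.
\item[iii)] The process $Y$ has the law of \eqref{eq:X} with $\lambda=v_0=1$.
\end{itemize}
\end{proposition}

We include the short proof in Section~\ref{sec:coupling}.

\subsection{\textbf{Comparison between $Y$ and $W$}}

By \eqref{eq:walk}, apart from the sign of the first step, $Y$ and $W$ run through the same random walk with the clocks $(t_k)$ and $(\tau_k)$. In Section~\ref{sec:clocks} we deduce the following bound.

\begin{proposition}[Two Poisson clocks]\label{prop:clocks}
For every $t\geq0$,
\[
\|Y(t)-W(t)\|_2\leq(2t)^{1/4}+1+\sqrt2\,.
\]
\end{proposition}

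Given the two propositions, only a change of units remains.

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Item~iii) of Proposition~\ref{prop:coupling} and scaling, the processes
\[
X(t):=\frac{v_0}{\lambda}\,Y(\lambda t)\qquad\text{and}\qquad B(t):=\frac{v_0}{\lambda L}\,W(\lambda t)
\]
have the laws prescribed in Subsection~\ref{sub:model}. Moreover, $|L^{-1}X(t)-B(t)|=L_*^{-1}|Y(\lambda t)-W(\lambda t)|$. We insert this coupling in \eqref{eq:metric} and substitute $s=\lambda t$. Proposition~\ref{prop:clocks} and Minkowski's inequality give
\begin{align*}
L_*\,\cW_2\left(L^{-1}\mathbb{X}_{[0,T]},\mathbb{B}_{[0,T]}\right)
&\leq\left(\frac1{T_*}\int_0^{T_*}\rmd s\,\|Y(s)-W(s)\|_2^2\right)^{1/2}\\
&\leq\left(\frac1{T_*}\int_0^{T_*}\rmd s\,\sqrt{2s}\right)^{1/2}+1+\sqrt2\,.
\end{align*}
The last time average equals $\frac{2\sqrt2}{3}\sqrt{T_*}\leq\sqrt{T_*}$, which proves \eqref{eq:main}. Inequality \eqref{eq:BL} follows because $\sqrt{T_*L_*^{-2}}\,T_*^{-1/4}=L_*^{-1}T_*^{1/4}$ and $\ln(T_*+3)>1$.
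\end{proof}

\section{\textbf{Proof of Proposition~\ref{prop:coupling}: Poisson sampling coupling}}\label{sec:coupling}

Given the times $(\tau_k)$, the $\xi_k$ are independent centred Gaussian variables with variances $\tau_k-\tau_{k-1}$. These variances are i.i.d.\ exponential variables of parameter $2$. Hence the pairs $(\tau_k-\tau_{k-1},\xi_k)$ are i.i.d., and
\[
\E\big[e^{iu\xi_1}\big]=\E\big[e^{-u^2\tau_1/2}\big]=\frac{4}{4+u^2}=\int_\R\rmd x\,e^{iux}e^{-2|x|}\,,\qquad u\in\R\,.
\]
So $\xi_k$ has density $e^{-2|x|}$. In other words, $|\xi_k|$ is exponential of parameter $2$, and $\sgn\xi_k$ is a fair sign independent of $|\xi_k|$. This proves Items~i) and~ii).

It also shows that $\varepsilon_2,\varepsilon_3,\ldots$ are independent fair signs, independent of the sequence $(t_k)$. The same is true of the products $\varepsilon_k\varepsilon_{k+1}$, $k\geq1$, since for each $n$ the map $(\varepsilon_2,\ldots,\varepsilon_{n+1})\mapsto(\varepsilon_1\varepsilon_2,\ldots,\varepsilon_n\varepsilon_{n+1})$ is a bijection of $\{-1,1\}^n$. Thus the slope of $Y$ starts at $+1$ and is reversed at each $t_k$, $k\geq1$, independently with probability $1/2$. By thinning (Item~iii) of Lemma~\ref{lem:poisson}), the reversal times form a Poisson process of intensity $1$. This proves Item~iii).\qed

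\section{\textbf{Proof of Proposition~\ref{prop:clocks}: Two Poisson clocks}}\label{sec:clocks}

Fix $t\geq0$ and count the steps which $Y$ and $W$ have completed by time $t$:
\[
K:=\#\{k\geq1:t_k\leq t\}\,,\qquad M:=\#\{k\geq1:\tau_k\leq t\}\,.
\]
Both variables are Poisson with mean and variance $2t$. They are not independent, but the triangle and Cauchy--Schwarz inequalities give
\begin{equation}\label{eq:KM}
\E|K-M|\leq\E|K-2t|+\E|M-2t|\leq2\sqrt{2t}\,.
\end{equation}
Applying \eqref{eq:walk} with $n=K$ for $Y$ and with $n=M$ for $W$, we obtain
\begin{equation}\label{eq:split}
Y(t)-W(t)=S+\big(Y(t)-Y(t_{K+1})\big)+\big(W(\tau_{M+1})-W(t)\big)+\big(|\xi_1|-\xi_1\big)\,,
\end{equation}
where
\[
S:=\sum_{k\geq1}h_k\,\xi_{k+1}\,,\qquad h_k:=\cf{k\leq K}-\cf{k\leq M}=\cf{t_k\leq t}-\cf{\tau_k\leq t}\,.
\]

\medskip
\noindent\textbf{Step 1: The orthogonal sum.}
Let $\cF_k$ be the $\sigma$-algebra generated by the pairs $(\tau_j-\tau_{j-1},\xi_j)$, $j\leq k$. The variable $h_k$ is $\cF_k$-measurable, and so is $h_j\xi_{j+1}$ for $j<k$. By Item~i) of Proposition~\ref{prop:coupling}, $\xi_{k+1}$ is centred and independent of $\cF_k$. Hence the terms of $S$ are pairwise orthogonal, and $\E[h_k^2\xi_{k+1}^2]=\frac12\E[h_k^2]$. Since $\sum_{k\geq1}h_k^2=|K-M|$, these second moments are summable. The series, which almost surely has finitely many non-zero terms, therefore also converges to $S$ in mean square, and \eqref{eq:KM} yields
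\[
\E[S^2]=\frac12\,\E|K-M|\leq\sqrt{2t}\,.
\]

\medskip
\noindent\textbf{Step 2: The boundary terms.}
By lack of memory (Item~ii) of Lemma~\ref{lem:poisson}), both $t_{K+1}-t$ and $\tau_{M+1}-t$ are exponential of parameter $2$. The path $Y$ has constant slope $\pm1$ on $[t,t_{K+1}]$, and the time $\tau_{M+1}$ is independent of $W$. Therefore
\begin{align*}
\E\big[(Y(t)-Y(t_{K+1}))^2\big]&=\E\big[(t_{K+1}-t)^2\big]=\tfrac12\,,\\
\E\big[(W(\tau_{M+1})-W(t))^2\big]&=\E\big[\tau_{M+1}-t\big]=\tfrac12\,.
\end{align*}
Finally, the symmetry of $\xi_1$ gives $\E[(|\xi_1|-\xi_1)^2]=2\,\E[\xi_1^2]=1$.

\medskip
Minkowski's inequality in \eqref{eq:split} now gives
\[
\|Y(t)-W(t)\|_2\leq(2t)^{1/4}+\frac1{\sqrt2}+\frac1{\sqrt2}+1\,,
\]
as claimed.\qed

\appendix

\section{\textbf{Tools}}\label{ap:tools}

For reference, we state the standard facts used above; see, for instance, \cite[Chapters~5 and~7]{LP}. The arrival times of a Poisson process of intensity $\theta>0$ are the partial sums of i.i.d.\ exponential variables of parameter $\theta$. Such a variable has mean $1/\theta$ and second moment $2/\theta^2$.

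\begin{lemma}[Basic properties of the Poisson process]\label{lem:poisson}
Let $a_1<a_2<\cdots$ be the arrival times of a Poisson process of intensity $\theta$. Let $t\geq0$ and $J:=\#\{k\geq1:a_k\leq t\}$.
\begin{itemize}
\item[i)] \textbf{Counts.} The variable $J$ is Poisson distributed, with mean and variance $\theta t$.
\item[ii)] \textbf{Lack of memory.} The variable $a_{J+1}-t$ is exponential of parameter $\theta$.
\item[iii)] \textbf{Thinning.} If each $a_k$ is kept or discarded by its own fair coin, the coins being independent of each other and of $(a_k)$, then the kept points form a Poisson process of intensity $\theta/2$.
\end{itemize}
\end{lemma}

\end{document}
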